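\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbf H^2}
\newcommand{\Sft}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\eu}{\mathbf e}
\newcommand{\VV}{\mathcal V}
\newcommand{\SV}{\mathrm{SV}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rot}{rot}
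\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\tr}{tr}

\title[Realization of Seifert representations]{Realization of Seifert representations\\ and their volumes for graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derbez, Liu, and Wang expressed the volume of a Seifert representation of a graph manifold through the winding numbers of the fibers. They bounded these data by inequalities of Milnor--Wood type and showed that the volume lies in $\pi^2\Q$.

We replace their necessary conditions by necessary and sufficient ones. For every closed oriented graph manifold, we determine which conjugacy classes can be assigned to the fibers by a Seifert representation. This gives the exact set of volumes, and the Seifert volume, with no passage to a finite cover.

We also prove the converse of rationality: every finite subset of $\pi^2\Q$ containing $0$ is the set of volumes of a graph manifold. The same construction shows that it is NP-hard to decide whether a graph manifold has positive Seifert volume.
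\end{abstract}

\maketitle

\section{Introduction}

A \emph{Seifert representation} of a closed oriented $3$--manifold $M$ is a homomorphism from $\pi_1(M)$ to $G=\Sft\times_\Z\R$, the identity component of the isometry group of Seifert geometry. Each such representation $\rho$ has a volume $\vol(M,\rho)\in\R$. The \emph{volume set}
$$\VV(M)=\{\vol(M,\rho)\colon \rho\in\mathrm{Hom}(\pi_1(M),G)\}$$
is finite and contains $0$, and its largest absolute value is the \emph{Seifert volume} $\SV(M)$ of Brooks and Goldman \cite{BG}. A map $M'\to M$ of degree $d$ gives an inclusion $d\cdot\VV(M)\subset\VV(M')$. These invariants therefore restrict mapping degrees, and they are of particular use for graph manifolds, whose simplicial volume is zero.

We begin with what is known about their values. If $M$ carries Seifert geometry, then $\SV(M)$ is its geometric volume \cite{BG}. When the base is moreover orientable of positive genus, the volume set is described in \cite{DLW15}, by means of the work of Eisenbud, Hirsch, and Neumann \cite{EHN}. Khoi \cite{Kh} developed a cut-and-paste method for computing volumes. Derbez and Wang \cite{DW} proved that a non-geometric graph manifold has a finite cover of positive Seifert volume.

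The closest result to ours is the main theorem of Derbez, Liu, and Wang \cite[Theorem 5.2]{DLW}. It concerns \emph{formatted} graph manifolds, whose JSJ graph is simplicial and whose pieces have oriented Seifert fibrations over oriented bases. Let $\xi$ be the vector of essential winding numbers of the fibers under $\rho$, and let $\eu$ be the Euler operator, a symmetric matrix built from the gluing data. The theorem says that $\vol(M,\rho)=4\pi^2(\xi,\eu\xi)$, that the entries of $\eu\xi$ obey generalized Milnor--Wood inequalities, and that $\VV(M)\subset\pi^2\Q$. Fan \cite{Fan} later found obstructions to faithful Seifert representations in a related setting.

The inequalities of \cite{DLW} are not sufficient for the existence of a representation, so they determine neither $\VV(M)$ nor $\SV(M)$. The question of which volumes occur for a given graph manifold is raised in \cite[Section 11]{DLW}. The answer obtained there requires strict inequalities, and produces a representation only on some finite cover. In this paper we answer the question for the manifold itself, with no hypothesis on its graph, its genera, or its fibrations. We then determine which sets occur as $\VV(M)$.

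\subsection{Summary of results}

Every closed oriented graph manifold can be plumbed along a finite graph $(V,E)$. Each vertex $v$ has a genus $g_v\geq0$, a charge $k_v\in\Z$, and a fiber $f_v$, and each edge $e$ has a sign $b_e$. The Euler operator $\eu$ has the charges on its diagonal, and each edge contributes $-b_e$ off the diagonal (Section \ref{Sec-plumbing}).

Our main result is Theorem \ref{main}. It lists four explicit conditions on a family of conjugacy classes of $G$, indexed by $V$, which hold if and only if some Seifert representation sends the fibers into these classes. It also gives the volume of any such representation. The resulting formula for $\VV(M)$ is Corollary \ref{finite_list}.

To illustrate, suppose that the graph is a tree and that $\eu$ is definite. Then $\VV(M)$ consists exactly of the numbers $4\pi^2(t,\eu^{-1}t)$, where $t\in\R^V$ satisfies the following conditions for some $\theta\in[0,1)^V$ (Corollary \ref{trees}):
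\begin{itemize}
\item \emph{Integrality}. The vector $t-\eu\theta$ lies in $\Z^V$.
\item \emph{Commutation}. For all $v$, either $\theta(v)=0$ or $t(v)=0$.
\item \emph{Sharp Milnor--Wood inequalities}. For all $v$ and both signs,
\begin{equation}\label{MW_tree}
\pm t(v)\leq\max\Big\{0,\ 2g_v-2+\sum_{e\colon v-w}\{\mp b_e\theta(w)\}\Big\}.
\end{equation}
\end{itemize}
Here $\{x\}$ is the fractional part of $x$, and the sum runs over the edges $e$ at $v$, with $w$ the other end of $e$. For general graphs, fibers may have hyperbolic or parabolic holonomy, and a further equation appears.

\begin{example}\label{doubling}
Let $M_{g,m}$ be the twisted doubling $M(g;m,1,m^2-1,m)$ of \cite[Example 1.2]{DLW}, where $g\geq1$ and $m\geq2$. Then
$$\SV(M_{g,m})=4\pi^2\cdot\max\left\{\frac{2(2g-2)^2}{m-1},\ \frac{\big(m(2g-1)-1\big)^2}{m(m^2-1)}\right\}.$$
This is strictly less than $8\pi^2(2g-1)^2/(m-1)$, which is shown in \cite{DLW} to be the supremum of $\SV(M')/[M':M_{g,m}]$ over finite covers $M'$.
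\end{example}

Theorem \ref{main} gives enough control to build manifolds with prescribed volumes. It turns out that rationality is the only restriction special to graph manifolds.

\begin{theorem}\label{volume_sets}
A subset of $\R$ is the volume set of a closed oriented graph manifold if and only if it is finite, contains $0$, and is contained in $\pi^2\Q$. The manifold can be chosen irreducible, non-geometric, and formatted.
\end{theorem}

Our formula for $\SV(M)$ is a maximum over a finite but large set. By the next result, it cannot be replaced by a formula computable in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{hardness}
Given a plumbing graph of $M$, it is NP-hard to decide whether $\SV(M)>0$. This remains true if all genera lie in $\{0,1\}$, all charges lie in $\{0,4\}$, and $\SV(M)$ is promised to be $0$ or $4\pi^2$.
\end{theorem}

\subsection{Ingredients of proofs}

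As in \cite[Section 5.1]{DLW}, we separate the pieces according to whether the fiber has central image.

A central piece poses a problem about surface groups: which boundary conjugacy classes in $\PSL$ are compatible with a given Toledo number? This problem has a long history \cite{EHN,JN,Gol,BIW,DT}. For nonzero Toledo number, Mondello \cite{Mon} describes the whole solution space using Higgs bundles; see also Orevkov \cite{Ore} for products of conjugacy classes in $\mathrm{SL}(2,\R)$. We need every case, including planar surfaces with Toledo number zero. We include an elementary proof in Section \ref{Sec-products}, without claiming novelty for this local statement.

A noncentral piece maps to a one-parameter subgroup of $\PSL$. A connected union of such pieces need not have abelian image, since a cycle in the graph can rescale or reverse that subgroup. We record this by one real exponent at each end of each edge. The resulting balance equation is of the kind that governs immersed surfaces in graph manifolds \cite{Neu01,BS}.

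The volume formula is that of \cite{DLW}. We need it for decompositions that are not JSJ decompositions, and we give a direct proof by Stokes' theorem, which involves no deformation of representations.

The main idea behind Theorems \ref{volume_sets} and \ref{hardness} is to use pairs of pants to force discreteness. A pair of pants with boundary classes $C,C,C^{-1}$ has Toledo number $0$ if $C$ is elliptic, whereas it can have Toledo number $\pm1$ if $C$ is hyperbolic. This confines chosen winding numbers to $\{0,\pm1\}$. Further pairs of pants impose arbitrary linear equations on them. Theorem \ref{volume_sets} may be compared with the realization of finite sets as mapping degree sets by Costoya, Mu\~noz, and Viruel \cite{CMV}.

\subsection{Organization}

Sections \ref{Sec-motion} and \ref{Sec-plumbing} contain preliminaries on $G$ and on plumbing. We state Theorem \ref{main} in Section \ref{Sec-statement} and prove it in Sections \ref{Sec-products} and \ref{Sec-proof}. In Section \ref{Sec-computing} we compute volume sets and verify Example \ref{doubling}. In Section \ref{Sec-prescribing} we prove Theorems \ref{volume_sets} and \ref{hardness}.

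\section{Seifert motions and volume}\label{Sec-motion}

In this section we fix notation and recall standard facts; compare \cite[Sections 2 and 3]{DLW}.

\subsection{Conjugacy classes}

Identify $\R P^1$ with $\R/\Z$, so that the line at angle $\pi p$ corresponds to $p$. Then $\Sft$ acts on $\R$. The rotations through angles $\pi s$ lift to the translations $\tilde k(s)\colon p\mapsto p+s$, and $z=\tilde k(1)$ generates the center. Write $c\leq c'$ if $c(p)\leq c'(p)$ for all $p$. The translation number $\rot\colon\Sft\to\R$ is continuous, conjugation invariant, and monotone. If $c$ preserves a probability measure $\mu$ on $\R/\Z$, then
\begin{equation}\label{mean}
\rot(c)=\int(c(p)-p)\,d\mu(p).
\end{equation}

The group $G$ is the quotient of $\Sft\times\R$ by the subgroup generated by $(z,-1)$. Its elements are written $c[s]$, and its center is $\R$. A bar denotes projection to $\PSL=G/\R$. The \emph{essential winding number} of \cite{DLW} is
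$$\wind(c[s])=\rot(c)+s.$$
An element of $G$ is determined by its projection and its winding number, and these can be prescribed independently. The same holds for conjugacy classes.

A nontrivial element of $\PSL$ lies in a unique one-parameter subgroup, which is its centralizer. The preimage in $G$ of a one-parameter subgroup is abelian, and $\wind$ is a homomorphism on it by \eqref{mean}. In particular, $\wind$ is a homomorphism on every abelian subgroup of $G$.

A nontrivial conjugacy class $C$ of $\PSL$ has elliptic, hyperbolic, or parabolic \emph{type}. For any class $C$, let $\theta(C)\in[0,1)$ be the fractional part of $\rot$ on any lift. It is nonzero exactly for elliptic classes, and it determines them. A hyperbolic class is determined by its translation length, and equals its own inverse. There are two parabolic classes, inverse to each other. We call one \emph{positive} and the other \emph{negative}, according as the lifts with $\rot=0$ are $\geq1$ or $\leq1$. If $C$ is hyperbolic or parabolic, its one-parameter subgroups are copies of $\R$, so the power $C^x$ is defined for all $x\in\R$.

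\begin{notation}\label{delta}
For a conjugacy class $C$ of $\PSL$, put
$$\delta(C)=\begin{cases}
0&\text{if $C$ is trivial or positive parabolic,}\\
\theta(C)&\text{if $C$ is elliptic,}\\
1&\text{if $C$ is hyperbolic or negative parabolic.}
\end{cases}$$
If $c\in\Sft$ projects into $C$, then $\rot(c)-\delta(C)$ is the largest integer $m$ with $z^m\leq c$.
\end{notation}

\subsection{Volume of representations}

The group $G$ acts on $X=\Sft$ by $c[s]\cdot x=cx\tilde k(s)$. The action of the center makes $X$ a principal $\R$--bundle over $\Hyp$. Let $\lambda$ be its $G$--invariant connection form, which takes the value $1$ on the generator of this action. Then $d\lambda$ is pulled back from $\Hyp$.

The Brooks--Goldman volume form is the invariant form which gives the unit tangent bundle of a closed hyperbolic surface $\Sigma$ the volume $4\pi^2|\chi(\Sigma)|$; see \cite[Appendix A]{DLW}. Up to sign it is therefore $4\pi^2\lambda\wedge d\lambda$, and we orient $X$ by this form. Given $\rho\colon\pi_1(M)\to G$, choose a smooth equivariant map $D\colon\widetilde M\to X$. The form $D^*\lambda$ descends to a $1$--form $a$ on $M$, and
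\begin{equation}\label{vol_def}
\vol(M,\rho)=4\pi^2\int_Ma\wedge da.
\end{equation}
This number does not depend on $D$; see \cite[Section 2]{DLSW}.

\section{Plumbing of graph manifolds}\label{Sec-plumbing}

By a graph manifold we mean a closed connected oriented $3$--manifold that can be cut along disjoint tori into Seifert fibered pieces. In this section we put it in a form where exceptional fibers, nonorientable bases, and gluing matrices are all encoded by one graph. The material is standard \cite{Neu81}.

\begin{definition}
A \emph{plumbing decomposition} of $M$ is a decomposition along a nonempty finite family of disjoint tori $T_e$, $e\in E$, into pieces $J_v=\Sigma_v\times S^1$, $v\in V$. Each $\Sigma_v$ is a compact connected oriented surface, and the product orientation is that of $M$. Each torus $T_e$ is required to lie between two distinct pieces $J_v$ and $J_w$, whose oriented fibers $f_v$ and $f_w$ form a basis of $H_1(T_e;\Z)$.
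\end{definition}

\begin{lemma}\label{plumbing_exists}
Every graph manifold has a plumbing decomposition.
\end{lemma}

\begin{proof}
In each nonorientable base, choose disjoint M\"obius bands which avoid the cone points and have orientable complement. Cut out their preimages. These are twisted $I$--bundles over the Klein bottle, and we refiber them over a disk with two cone points. Next cut out fibered neighborhoods of all exceptional fibers and of one ordinary fiber, and regard these solid tori as $D^2\times S^1$. All pieces are now products.

On each torus, the Euclidean algorithm joins the fibers of the two sides by a sequence of at least three primitive classes in which consecutive terms form a basis. Replace the torus by a chain of copies of $T^2\times I$, fibered by the intermediate terms.
\end{proof}

\begin{notation}
The \emph{plumbing graph} $(V,E)$ is connected and has no loops, but may have multiple edges. As before, $\sum_{e\colon v-w}$ runs over the edges $e$ at a fixed vertex $v$, and $w$ is the other end.

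Let $g_v$ be the genus of $\Sigma_v$. Let $c_{v,e}$ be the oriented boundary curve of $\Sigma_v$ on $T_e$, and let $T_{v,e}=c_{v,e}\times S^1$ be $T_e$ oriented as part of $\partial J_v$. In $H_1(T_e;\Z)$ we have
\begin{equation}\label{gluing}
c_{v,e}=k_{v,e}f_v-b_ef_w,
\end{equation}
where $k_{v,e}\in\Z$, and $b_e=\pm1$ is the intersection number of $f_v$ with $f_w$ on $T_{v,e}$. The \emph{sign} $b_e$ is the same from both ends of $e$. The \emph{charge} of $v$ is $k_v=\sum_{e\colon v-w}k_{v,e}$. The \emph{Euler operator} on $\R^V$ is
$$(\eu\xi)(v)=k_v\xi(v)-\sum_{e\colon v-w}b_e\xi(w).$$
It is symmetric for the standard inner product $(\cdot,\cdot)$. For $S\subset V$, its principal submatrix on $S$ is denoted by $\eu_S$.
\end{notation}

Conversely, take any finite connected graph with at least one edge and no loops, with arbitrary genera, integer charges, and signs. Write each $k_v$ as a sum of integers $k_{v,e}$. The relations \eqref{gluing} at the two ends of an edge then define an orientation-reversing gluing, and we obtain a graph manifold with the given data.

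\section{Realization of fiber classes: the statement}\label{Sec-statement}

We first formulate the condition imposed by a piece whose fiber has central image.

\begin{definition}\label{admissible}
Let $g\geq0$, let $C_1,\dots,C_n$ be conjugacy classes of $\PSL$, and let $t\in\R$. Put
$$U^\pm=2g-2+\sum_{j=1}^n\delta(C_j^{\pm1}).$$
The tuple $(g;C_1,\dots,C_n;t)$ is \emph{admissible} if $t\equiv\sum_j\theta(C_j)\bmod\Z$ and one of the following holds:
\begin{itemize}
\item[(a)] $0<t\leq U^+$ or $0<-t\leq U^-$.
\item[(b)] $t=0$ and $g\geq1$.
\item[(c)] $t=0$, $g=0$, and the list of nontrivial $C_j$ has one of these forms:
\begin{itemize}
\item[(i)] it is empty, or all its terms are elliptic;
\item[(ii)] all its terms are parabolic, and both signs occur;
\item[(iii)] it consists of two equal hyperbolic classes;
\item[(iv)] it has at least three terms, and $U^+\geq0$ and $U^-\geq0$.
\end{itemize}
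\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a graph manifold with a plumbing decomposition. Let $\xi\in\R^V$, and let $C_v$ be a conjugacy class of $\PSL$ for each $v\in V$. Put $t=\eu\xi$ and $\theta(v)=\theta(C_v)$. There exists a representation $\rho\colon\pi_1(M)\to G$ with
$$\wind\rho(f_v)=\xi(v)\quad\text{and}\quad\bar\rho(f_v)\in C_v\qquad\text{for all }v\in V$$
if and only if the following conditions hold.
\begin{itemize}
\item[(R1)] \emph{(Integrality)}. The vector $t-\eu\theta$ lies in $\Z^V$.
\item[(R2)] \emph{(Commutation)}. If $C_v$ is nontrivial, then $t(v)=0$, and the class of each neighbor of $v$ is trivial or has the same type as $C_v$.
\item[(R3)] \emph{(Balance)}. There are real numbers $x_{v,e}$, one for each $v$ with $C_v$ hyperbolic or parabolic and each edge $e$ from $v$ to a vertex $w$, such that
$$C_w=C_v^{\,x_{v,e}},\qquad\sum_{e\colon v-w}b_ex_{v,e}=k_v,$$
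and $x_{v,e}x_{w,e}=1$ whenever $C_w$ is nontrivial.
\item[(R4)] \emph{(Sharp Milnor--Wood condition)}. If $C_v$ is trivial, then the tuple
$$\big(g_v;\ (C_w^{-b_e})_{e\colon v-w};\ t(v)\big)$$
is admissible.
\end{itemize}
Every such representation satisfies
\begin{equation}\label{volume_formula}
\vol(M,\rho)=4\pi^2(\xi,\eu\xi).
\end{equation}
\end{theorem}

We call a vertex $v$ \emph{central} if $C_v$ is trivial, and otherwise we give it the type of $C_v$.

\begin{remark}\label{low_valence}
If $g=0$, condition (a) requires at least three nontrivial classes. Hence (R2) and (R4) have the following consequences for a vertex $v$ of genus zero.
\begin{enumerate}
\item If $v$ has valence at most two, then $t(v)=0$.
\item If $v$ has valence three, then $|t(v)|\leq1$. If moreover $t(v)\neq0$, then $v$ is central, all its neighbors are noncentral, and $t$ vanishes at these neighbors.
\end{enumerate}
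\end{remark}

\begin{remark}
To compare with \cite[Theorem 5.2]{DLW}, refine the JSJ decomposition of a formatted graph manifold as in Lemma \ref{plumbing_exists}. Then $t$ vanishes at the new vertices, by Remark \ref{low_valence}. Eliminating these vertices from $t=\eu\xi$ leaves the Euler operator of \cite{DLW}, and \eqref{volume_formula} becomes their volume formula. A class of order $\tau\leq\infty$ has $\delta\leq1-1/\tau$. Substituting this estimate into (a) gives their Milnor--Wood inequalities.
\end{remark}

\section{Products of conjugacy classes}\label{Sec-products}

In this section we solve the local problem. Call $(g;C_1,\dots,C_n;t)$ \emph{realizable} if there are $\alpha_i,\beta_i,c_j\in\Sft$ and $m\in\Z$ with
\begin{equation}\label{relation}
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,c_1\cdots c_n=z^m,\qquad\bar c_j\in C_j,\qquad t=\sum_j\rot(c_j)-m.
\end{equation}
The number $t$ depends only on the projected surface group representation, and we call it the \emph{Toledo number}. Up to sign and normalization it is the invariant of \cite{BIW}. Realizability is unaffected by permuting the classes or deleting trivial ones.

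\begin{proposition}\label{local}
A tuple is realizable if and only if it is admissible.
\end{proposition}

The rest of this section is the proof.

\subsection{The obstruction}

\begin{lemma}\label{reverse_triangle}
Let $d_1,\dots,d_n\in\Sft$ be noncentral, with $d_j\geq1$ and $d_1\cdots d_n=z$. Then $\sum_j\rot(d_j)\leq1$. If equality holds, then all $\bar d_j$ lie in one one-parameter subgroup.
\end{lemma}

\begin{proof}
We first consider noncentral elements $d,d'\geq1$ with $dd'\leq z$. Let $r,r',r''$ be the translation numbers of $d,d',dd'$. We claim that $r''\geq r+r'$, with equality only if $\bar d$ and $\bar d'$ commute. Note that $r+r'\leq1$, because $d\leq zd'^{-1}$.

All three elements lie between $1$ and $z$. Such an element is not hyperbolic, and its image in $\mathrm{SL}(2,\R)$ has trace $2\cos(\pi\rot)$ and turns every vector counterclockwise through an angle in $[0,\pi]$. Hence the image of $d$ is $\cos(\pi r)\mathbf 1+JS$, where $J$ is the rotation through $\pi/2$ and $S$ is a nonzero positive semidefinite symmetric matrix, with $\det S=\sin^2(\pi r)$. Define $S'$ likewise.

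The determinant is a Lorentzian quadratic form on symmetric $2\times2$ matrices, with polarization $-\frac12\tr(JSJS')$. The reverse Cauchy--Schwarz inequality gives
$$\cos(\pi r'')=\cos(\pi r)\cos(\pi r')+\tfrac12\tr(JSJS')\leq\cos(\pi(r+r')),$$
with equality only if $S$ and $S'$ are proportional. This proves the claim.

For $1\leq j<n$, the product $d_1\cdots d_j$ lies between $1$ and $z$ and equals neither, so it is noncentral. Apply the claim to $d=d_1\cdots d_j$ and $d'=d_{j+1}$ for each $j$ in turn.
\end{proof}

\subsection{The constructions}

For a noncentral conjugacy class $K$ of $\Sft$ with projection $C$, put
$$I(K)=[\rot(K)-\delta(C),\ \rot(K)+\delta(C^{-1})].$$
This interval has integer endpoints. Its length is $2$ if $C$ is hyperbolic, and $1$ otherwise. A product of conjugacy classes is connected, is invariant under conjugation, and does not depend on the order of the factors.

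\begin{lemma}\label{two_classes}
Let $K,K'$ be noncentral classes, and let $m\in\Z$ satisfy $[m-1,m+1]\subset I(K)+I(K')$. Then $KK'$ contains every hyperbolic element of translation number $m$.
\end{lemma}

\begin{proof}
After multiplying $K$ and $K'$ by powers of $z$, we may assume that both intervals contain $[0,1]$ and that $m=1$. For $x,y\in\R$ and $s>0$ we have
$$\begin{bmatrix}x&-1\\1&0\end{bmatrix}\begin{bmatrix}0&-s\\1/s&y\end{bmatrix}=\begin{bmatrix}-1/s&-xs-y\\0&-s\end{bmatrix}.$$
Lift the two factors continuously to $\Sft$, so that both equal $\tilde k(1/2)$ at $(x,y,s)=(0,0,1)$.

Fix $s$. As its trace runs through $[-2,2]$, either factor passes through all elliptic and parabolic classes with interval $[0,1]$. For traces above $2$ and below $-2$, it passes through all hyperbolic classes of translation number $0$ and $1$, respectively. Thus it meets every class whose interval contains $[0,1]$, and we can choose $x,y$ so that the factors lie in $K,K'$.

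The product is never elliptic, so its translation number is an integer. By continuity this integer is always $1$. As $s\neq1$ varies, the product takes every positive translation length.
\end{proof}

\begin{lemma}\label{large}
Let $K_1,\dots,K_n$ be noncentral classes, where $n\geq3$. If $\sum_jI(K_j)$ contains $[-2,2]$, then $1\in K_1\cdots K_n$.
\end{lemma}

\begin{proof}
Suppose $n=3$. The lengths add up to at least $4$, so one class, say $K_3$, is hyperbolic. Let $-m$ be its translation number. The hypothesis says that $[m-1,m+1]\subset I(K_1)+I(K_2)$, so $K_3^{-1}\subset K_1K_2$ by Lemma \ref{two_classes}.

For $n\geq4$ we use Lemma \ref{two_classes} to replace two classes by one hyperbolic class in their product, and apply induction. If two classes are not hyperbolic, replacing them leaves the sum of the intervals unchanged. Otherwise that sum has length at least $7$, and we replace two hyperbolic classes. This shortens the sum by two units, which we may distribute freely between its ends. We can therefore keep $[-2,2]$ inside it.
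\end{proof}

\begin{lemma}\label{small}
Let $K_1,\dots,K_n$ be noncentral classes with interval $[0,1]$, where $n\geq3$. If $\sum_j\rot(K_j)<1$, then $z\in K_1\cdots K_n$.
\end{lemma}

\begin{proof}
Put $r=\rot(K_1)+\rot(K_2)$. We claim that $K_1K_2$ contains every noncentral class with interval $[0,1]$ and translation number greater than $r$.

The set $K_1K_2$ has elements with translation number arbitrarily close to $r$. Indeed, if both classes are elliptic we take commuting representatives, and otherwise one of the classes accumulates at $1$. It also has elements of translation number $1$, by Lemma \ref{two_classes}. Being connected, it contains all elliptic classes with $r<\rot<1$, and it meets the frontier of the open set $\{\rot<1\}$. A point $c$ of this frontier satisfies $\rot(c)=1$ and $c\leq z$. As $r\neq1$, we have $z\notin K_1K_2$. So $K_1K_2$ contains the negative parabolic class of translation number $1$, and the claim follows.

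If $n=3$, apply the claim to $zK_3^{-1}$. If $n>3$, replace $K_1,K_2$ by an elliptic class with translation number slightly greater than $r$, and use induction.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Realizability implies the congruence in Definition \ref{admissible}, so we assume that congruence. We also assume that all $C_j$ are nontrivial. Conjugation by $\mathrm{diag}(1,-1)$ replaces each $C_j$ by $C_j^{-1}$ and $t$ by $-t$, and exchanges $U^+$ with $U^-$. We use this symmetry freely.

\emph{Necessity for $g=0$.} The case $n=0$ is clear. Otherwise choose the lifts in \eqref{relation} with $\rot(c_j)=\delta(C_j)$. Then $c_j\geq1$ and $c_j\neq1$, so $m\geq1$. Also $t=U^++2-m$. If $m\geq2$, then $t\leq U^+$. If $m=1$, Lemma \ref{reverse_triangle} gives $t\leq0$, with equality only if the $\bar c_j$ commute. Together with the symmetry, this proves (a) when $t\neq0$. It also proves (iv) when $t=0$ and the $\bar c_j$ do not commute, since then $n\geq3$.

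If the $\bar c_j$ commute, they lie in a one-parameter subgroup and their product is trivial. The elliptic case gives (i), and the parabolic case gives (ii). The hyperbolic case gives (iii) if $n=2$, and (iv) if $n\geq3$.

\emph{Sufficiency for $g=0$.} Cases (i)--(iii) are realized inside a one-parameter subgroup, where the Toledo number is zero. In cases (a) and (iv) we have $n\geq3$, and by symmetry we may assume $-U^-\leq t\leq0$.

Suppose $t\leq U^+$. Choose lifts $K_j$ of $C_j$ with $\sum_j\rot(K_j)=t$. Then
$$\sum_jI(K_j)=[t-U^+-2,\ t+U^-+2]\supset[-2,2],$$
and Lemma \ref{large} applies. Suppose instead $t>U^+$. Then $t<0$, and $t-U^+$ is a positive integer less than $2$. Hence $\sum_j\delta(C_j)=1+t<1$. Lemma \ref{small}, applied to the lifts with $\rot(K_j)=\delta(C_j)$, gives \eqref{relation} with $m=1$.

\emph{Positive genus.} A commutator $[\alpha,\beta]$ is the product of $\alpha$ and a conjugate of $\alpha^{-1}$. A realization in genus $g$ is thus a realization in genus zero with $2g$ extra classes and the same $t$. Each extra class has $\delta\leq1$, so necessity follows from the case $g=0$.

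Conversely, given an admissible tuple with $g\geq1$, replace $g$ by $0$ and insert $2g$ copies of one hyperbolic class $H$. The numbers $U^\pm$ do not change, and the new tuple satisfies (a), (iii), or (iv). It is therefore realizable. Choose the lifts of the elements of $H$ to have translation number zero. Any such lift is conjugate to the inverse of any other, so the product of two of them is a commutator. This realizes the original tuple.
\qed

\section{Realization of fiber classes: the proof}\label{Sec-proof}

In this section we prove Theorem \ref{main}. We use the following reformulation of \eqref{relation}. Take a representation $\pi_1(\Sigma_v)\to\PSL$ with Toledo number $t_0$, and lift the images of the standard generators arbitrarily to $G$. The relator then evaluates to the central element $\sum_j\wind(c_j)-t_0$. Hence
\begin{equation}\label{lifting}
\text{the lifts define a representation if and only if }\ \sum_j\wind(c_j)=t_0.
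\end{equation}

\subsection{Necessity}

Let $\rho$ be given. Since $\wind\circ\rho$ is a homomorphism on each $\pi_1(T_e)$, relation \eqref{gluing} gives
\begin{equation}\label{t_is_Toledo}
\sum_{e\colon v-w}\wind\rho(c_{v,e})=(\eu\xi)(v)=t(v).
\end{equation}
By \eqref{lifting}, $t(v)$ is the Toledo number of $\bar\rho$ on $\Sigma_v$. Modulo $\Z$ it is therefore the sum of the numbers $\theta(\bar\rho(c_{v,e}))$, which is $(\eu\theta)(v)$ by \eqref{gluing}. This is (R1). If $v$ is central, then $\bar\rho(c_{v,e})\in C_w^{-b_e}$, and Proposition \ref{local} gives (R4).

If $v$ is noncentral, then $\bar\rho(\pi_1(J_v))$ lies in the one-parameter subgroup through $\bar\rho(f_v)$. So $\wind\circ\rho$ is a homomorphism on $\pi_1(J_v)$, and $t(v)=0$ because $\sum_ec_{v,e}$ is null-homologous. The fibers of the neighbors of $v$ lie on $\partial J_v$, and (R2) follows.

If $v$ is hyperbolic or parabolic, define $x_{v,e}$ by $\bar\rho(f_w)=\bar\rho(f_v)^{x_{v,e}}$, where both fibers are taken in $\pi_1(T_e)$. Clearly $x_{v,e}x_{w,e}=1$ when $w$ is noncentral. The same null-homology gives $\sum_e(k_{v,e}-b_ex_{v,e})=0$. This is (R3).

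\subsection{Sufficiency}

Assume (R1)--(R4). We first construct, for each $v$, a representation $\bar\rho_v\colon\pi_1(J_v)\to\PSL$ which has Toledo number $t(v)$ on $\Sigma_v$, and which sends the pair $(f_v,f_w)$ on each boundary torus into $C_v\times C_w$.

If $v$ is central, send $f_v$ to $1$ and use (R4) and Proposition \ref{local}. Otherwise choose $\gamma\in C_v$. For each edge $e$ from $v$ to $w$, choose $\gamma_e\in C_w$ in the one-parameter subgroup through $\gamma$. In the elliptic case there is exactly one choice, by (R2). In the other cases take $\gamma_e=\gamma^{x_{v,e}}$. Send $f_v$ to $\gamma$, the handle generators to $1$, and $c_{v,e}$ to $\gamma^{k_{v,e}}\gamma_e^{-b_e}$. The surface relation holds by (R1) and $t(v)=0$ in the elliptic case, and by (R3) in the other cases. The image is abelian, so the Toledo number is $0=t(v)$.

Lift the images of the generators to $G$, giving $f_v$ the winding number $\xi(v)$ and $c_{v,e}$ the winding number $k_{v,e}\xi(v)-b_e\xi(w)$. The surface relation holds by \eqref{lifting}. Commuting elements of $\PSL$ have commuting lifts, so we obtain a representation $\rho_v\colon\pi_1(J_v)\to G$. It satisfies $\wind\rho_v(f_w)=\xi(w)$ on each boundary torus.

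Let $e$ join $v$ and $w$. The images of $(f_v,f_w)$ under $\bar\rho_v$ and $\bar\rho_w$ are two commuting pairs in $C_v\times C_w$. If one of the classes is trivial, or if both are elliptic, then all such pairs are conjugate. Otherwise, since $x_{v,e}x_{w,e}=1$, both pairs have the form $(\gamma,\gamma^{x_{v,e}})$ with $\gamma\in C_v$, so again they are conjugate. The winding numbers agree as well. Hence the restrictions of $\rho_v$ and $\rho_w$ to $\pi_1(T_e)$ are conjugate in $G$.

Conjugate the $\rho_v$ so that they agree along the edges of a spanning tree, and send the stable letter of each remaining edge to a conjugating element. By van Kampen's theorem, this defines the required representation of $\pi_1(M)$.

\subsection{The volume formula}

\begin{lemma}\label{primitive}
One can assign a $1$--form $\eta_A$ on $\Hyp$ to each one-parameter subgroup $A$ of $\PSL$, so that the following hold.
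\begin{enumerate}
\item For all $\gamma\in\PSL$ we have $\gamma^*\eta_{\gamma A\gamma^{-1}}=\eta_A$. In particular, $\eta_A$ is $A$--invariant.
\item On $X$ we have $\lambda-\eta_A=dh_A$ for a function $h_A$ such that $h_A(\gamma\cdot x)=h_A(x)+\wind(\gamma)$ whenever $\gamma\in G$ projects into $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\R$ and $x\in X$, put $h_p(x)=p-x^{-1}(p)$. This depends only on $p$ modulo $\Z$, and
\begin{equation}\label{cocycle}
h_p(c[s]\cdot x)=h_{c^{-1}(p)}(x)+\big(p-c^{-1}(p)\big)+s.
\end{equation}
If $A$ is elliptic, let $\mu_A$ be its unique invariant probability measure on $\R/\Z$. Otherwise let $\mu_A$ be the uniform probability measure on its fixed points. Put $h_A=\int h_p\,d\mu_A(p)$. The transformation rule in (2) follows from \eqref{cocycle} and \eqref{mean}. Applied to the center, it shows that $\lambda-dh_A$ descends to a form $\eta_A$ on $\Hyp$. Finally, $\mu_{\gamma A\gamma^{-1}}=\gamma_*\mu_A$, so \eqref{cocycle} also gives (1).
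\end{proof}

Let $\rho$ be a representation. Choose a smooth equivariant map $\bar D\colon\widetilde M\to\Hyp$, that is, a section of the flat $\Hyp$--bundle over $M$, as follows. Near a torus between two central pieces the holonomy is trivial, and we take the section to be constant. Over a slightly enlarged central piece, the flat bundle is pulled back from the base surface, and we extend the section so that it is constant along the fibers. We then extend over the rest of $M$. These extensions exist because $\Hyp$ is contractible. Since $X\to\Hyp$ has contractible fibers, $\bar D$ lifts to an equivariant map $D\colon\widetilde M\to X$. Let $a$ be the form in \eqref{vol_def}.

For each edge $e$, take a one-parameter subgroup $A$ containing $\bar\rho(\pi_1(T_e))$, and let $\eta_e$ be the form on $T_e$ induced by $\bar D^*\eta_A$. If the holonomy is trivial, then $\eta_e=0$. Otherwise $A$ is unique, and $\eta_e$ is independent of base points by Lemma \ref{primitive}(1). By Lemma \ref{primitive}(2), the form $a-\eta_e$ on $T_e$ is closed, with periods $\wind\circ\rho$. We claim that
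\begin{equation}\label{piece}
\int_{J_v}a\wedge da=\xi(v)t(v)+\sum_{e\colon v-w}\int_{T_{v,e}}\eta_e\wedge a.
\end{equation}

Suppose that $v$ is noncentral. A single subgroup $A$ contains $\bar\rho(\pi_1(J_v))$, so $\bar D^*\eta_A$ induces a form $\eta$ on $J_v$ which extends all the $\eta_e$. The form $a-\eta$ is closed. Also $\eta\wedge d\eta=0$, because $\eta$ is locally pulled back from a surface. Therefore
$$a\wedge da=(a-\eta)\wedge d\eta=d\big(\eta\wedge(a-\eta)\big)=d(\eta\wedge a).$$
As $t(v)=0$, Stokes' theorem gives \eqref{piece}.

Suppose that $v$ is central. Then $da$ is pulled back from $\Sigma_v$, and $\eta_e$ is pulled back from $c_{v,e}$. The map $D$ sends each lifted fiber into one orbit of the center, so $a$ has integral $\xi(v)$ on every fiber. Integration along the fibers and \eqref{t_is_Toledo} give
$$\int_{J_v}a\wedge da=\xi(v)\sum_e\int_{c_{v,e}}a=\xi(v)t(v)+\xi(v)\sum_e\int_{c_{v,e}}\eta_e.$$
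In the same way, $\int_{T_{v,e}}\eta_e\wedge a=\xi(v)\int_{c_{v,e}}\eta_e$. This proves \eqref{piece}.

Sum \eqref{piece} over $v$. Each torus occurs twice with opposite orientations, so the boundary terms cancel and we obtain \eqref{volume_formula}. The proof of Theorem \ref{main} is complete.
\qed

\section{Application to computing the Seifert volume}\label{Sec-computing}

The data in Theorem \ref{main} may vary continuously, but the volume depends only on a discrete part of them. For a symmetric rational matrix $Q$ and a rational vector $\nu$ in its image, put $Q^{-1}[\nu]=(y,Qy)$, where $Qy=\nu$. This is a rational number, independent of the real solution $y$. For the empty matrix it is $0$.

\begin{corollary}\label{finite_list}
Let $\mathcal P$ be the set of pairs $(\nu,S)$ with
$$\nu=t-\eu\theta\in\Z^V,\qquad S=\{v\colon\theta(v)\neq0\},$$
obtained from data satisfying \emph{(R1)--(R4)}. Every such pair has $|\nu(v)|\leq2g_v+|k_v|+2\,\mathrm{valence}(v)$ for all $v$, so $\mathcal P$ is finite. Moreover,
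$$\VV(M)=\left\{4\pi^2\left(\eu^{-1}[\nu]-\eu_S^{-1}[\nu|_S]\right)\colon(\nu,S)\in\mathcal P\right\}.$$
\end{corollary}

\begin{proof}
By (R2) and (R4), $|t(v)|\leq2g_v+\mathrm{valence}(v)$, which gives the bound. Since $t$ vanishes on $S$, we have $(\theta,t)=0$ and $\eu_S(\theta|_S)=-\nu|_S$. Also $\eu(\xi-\theta)=\nu$. Hence
$$\eu^{-1}[\nu]=(\xi,\eu\xi)-2(\theta,t)+(\theta,\eu\theta)=(\xi,\eu\xi)+\eu_S^{-1}[\nu|_S].$$
Now apply Theorem \ref{main}.
\end{proof}

Once $\nu$, the types of the vertices, and the parabolic signs are fixed, the conditions become a Boolean combination of equations and inequalities of degree at most two with integer coefficients. The unknowns are $\xi$, $\theta$, the translation lengths, and the $x_{v,e}$. Thus $\mathcal P$ can be listed effectively from the plumbing graph. In the following case, which includes all trees with definite Euler operator, linear algebra suffices.

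\begin{corollary}\label{trees}
Suppose that the plumbing graph is a tree, and that $\eu_S$ is nonsingular whenever $S$ is the vertex set of a subtree. Then $\VV(M)$ is the set of numbers $4\pi^2(t,\eu^{-1}t)$, where $(\theta,t)\in[0,1)^V\times\R^V$ ranges over the pairs such that $t-\eu\theta\in\Z^V$, and such that $\theta(v)t(v)=0$ and \eqref{MW_tree} hold for all $v$.
\end{corollary}

\begin{proof}
Suppose that $S$ is a component of the subgraph spanned by the hyperbolic and parabolic vertices. Since it is a tree and $x_{v,e}x_{w,e}=1$, there is a nowhere zero vector $y\in\R^S$ with $x_{v,e}=y(w)/y(v)$ on its edges. On the edges leaving $S$ we have $x_{v,e}=0$. Then (R3) says that $\eu_Sy=0$, contrary to the hypothesis.

So all vertices are central or elliptic, and $\theta$ determines their classes. Condition (R3) is empty, and (R2) says that $\theta(v)t(v)=0$. Given (R1), a central vertex with $t(v)=0$ satisfies (b) or (i). Hence (R4) reduces to \eqref{MW_tree}.
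\end{proof}

\begin{proof}[Verification of Example \ref{doubling}]
With suitable orientations, $M_{g,m}$ is plumbed from two vertices of genus $g$ and charge $m$, joined by one positive edge. Corollary \ref{trees} applies, and
$$(t,\eu^{-1}t)=\frac{mt_1^2+2t_1t_2+mt_2^2}{m^2-1}.$$
If $\theta=0$, then $t_1,t_2$ are arbitrary integers of absolute value at most $2g-2$, and the maximum is $2(2g-2)^2/(m-1)$. If $\theta_1=0\neq\theta_2$, the conditions are
$$t_2=0,\qquad m\theta_2\in\Z,\qquad t_1+\theta_2\in\Z\cap[2-2g,\,2g-1].$$
The largest value of $|t_1|$ is then $2g-1-1/m$, which gives the second term in Example \ref{doubling}. The case $\theta_2=0\neq\theta_1$ is symmetric, and $\theta_1\theta_2\neq0$ forces $t=0$.
\end{proof}

When the graph has cycles, the balance equation can decide the Seifert volume even if $\eu$ is definite.

\begin{example}
Take a vertex $u$ of genus $1$ and charge $1$, and vertices $w,w'$ of genus $0$ and charge $3$. Join $u$ to $w$ by one positive edge, and $w$ to $w'$ by two positive edges. Then $\eu$ is positive definite, and the $(u,u)$--entry of $\eu^{-1}$ is $5/2$.

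By Remark \ref{low_valence}, $t(w')=0$. If $t(w)\neq0$, then $w$ is central and $u$ is not, which violates (R1) or (R3) at $u$. So every volume equals $10\pi^2t(u)^2$, where $|t(u)|\leq1$. Equality requires $u$ to be central and $w$ to be hyperbolic or parabolic. The two exponents from $w$ to $w'$ must then satisfy
$$x_1+x_2=3=1/x_1+1/x_2,$$
so they are $(3\pm\sqrt5)/2$. The requirement $C_w^{x_1}=C_w^{x_2}$ fails for hyperbolic classes. If $C_w=C_{w'}$ is positive parabolic and $t(u)=1$, then (R1)--(R4) all hold. Thus $\SV(M)=10\pi^2$, and this value is attained only by representations with parabolic fibers.
\end{example}

\section{Application to prescribing volume sets}\label{Sec-prescribing}

In this section we deduce Theorems \ref{volume_sets} and \ref{hardness} from one construction.

\begin{theorem}\label{universal}
Let $B=(B_{ji})$ be an integer matrix with $r\geq1$ columns, and let $q_1,\dots,q_r\in\Q$. There is an irreducible, non-geometric, formatted graph manifold $M$ with
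$$\VV(M)=\Big\{4\pi^2\sum_{i=1}^rq_iy_i^2\ \colon\ y\in\{0,\pm1\}^r,\ By=0\Big\}.$$
\end{theorem}

\subsection{The plumbing graph}

Write $q_i=p_i/n_i$ with integers $p_i\geq0$ and $n_i\neq0$. Let $W$ be the disjoint union of sets $W_1,\dots,W_r$, where $|W_i|$ is the largest of $3$, $2p_i$, and the numbers $2|B_{ji}|$. We think of the elements of $W_i$ as copies of the variable $y_i$. Let $\mathcal L$ be the following list of linear forms on $\R^W$:
\begin{itemize}
\item for each $i$ and each pair of distinct elements of $W_i$, the difference of the two coordinates;
\item for each nonzero row $j$ of $B$, a form which involves, for each $i$, exactly $2|B_{ji}|$ coordinates from $W_i$, each with coefficient $\mathrm{sgn}(B_{ji})$.
\end{itemize}
Every form has an even number of nonzero coefficients, all equal to $\pm1$. A vector is annihilated by all of $\mathcal L$ if and only if it has a constant value $y_i$ on each $W_i$ and $By=0$.

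The \emph{primary} vertices of our graph are the elements of $W$, together with two vertices $s_L,s_L'$ for each $L\in\mathcal L$. Whenever $w$ has a nonzero coefficient in $L$, join $w$ to both $s_L$ and $s_L'$ by edges whose sign is that coefficient. The \emph{secondary} vertices are adjacent only to primary ones, and are of four kinds.
\begin{enumerate}
\item For each $w\in W$ and $L\in\mathcal L$, there are two trivalent \emph{switches}. They are joined to $(w,s_L,s_L')$ with signs $(+,+,-)$ and $(+,-,+)$, respectively.
\item For each $w\in W$, there is a \emph{leaf} of genus one, joined to $w$ by a positive edge.
\item For each $i$, there is a trivalent vertex $u_i$, joined to three distinct elements of $W_i$ with signs $(+,+,-)$.
\item For each $i$, there are $p_i$ \emph{bivalent} vertices of charge $4n_i$. They are joined by positive edges to $p_i$ disjoint pairs in $W_i$.
\end{enumerate}
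All genera and charges not mentioned are zero. Let $M$ be the resulting manifold.

Apart from the pieces of the fourth kind, all pieces have bases of negative Euler characteristic. A piece $J_v$ of the fourth kind is a copy of $T^2\times I$. The fibers of its two neighbors satisfy $f_w+f_{w'}=4n_if_v$ in it, so they are not parallel. Collapsing these pieces to tori therefore gives the JSJ decomposition of $M$, and the JSJ graph is simplicial. Thus $M$ is irreducible, non-geometric, and formatted.

\subsection{Restricting the volumes}

Let $\rho$ be any Seifert representation of $M$, with data $\xi,t,\theta$ as in Theorem \ref{main}. Put $y=\xi|_W$ and $d_L=\xi(s_L)-\xi(s_L')$. Each switch is joined to $s_L$ and $s_L'$ with opposite signs, so
\begin{equation}\label{twins}
t(s_L)+t(s_L')=-2L(y).
\end{equation}
The values of $t$ at the two switches of $(w,L)$ are $-y(w)\mp d_L$. If $y(w)$ or $d_L$ is nonzero, then so is one of these values. Remark \ref{low_valence}(2) then gives
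\begin{equation}\label{switch}
y(w)\neq0\ \text{ or }\ d_L\neq0\quad\Longrightarrow\quad t(w)=t(s_L)=t(s_L')=0.
\end{equation}
It follows that $L(y)=0$ for all $L$: this is trivial if $y=0$, and otherwise follows from \eqref{twins} and \eqref{switch}. Thus $y$ has a constant value $y_i$ on each $W_i$, and these values satisfy $By=0$.

\begin{lemma}
Each $y_i$ lies in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
We have $t(u_i)=-y_i$, so $|y_i|\leq1$ by Remark \ref{low_valence}. Condition (R1) at the leaves gives $\theta(w)\equiv y_i\bmod\Z$ for all $w\in W_i$. Suppose that $y_i$ is not an integer. Then $u_i$ is central, and its three neighbors have the same elliptic class $C$. The classes in (R4) at $u_i$ are $C^{-1},C^{-1},C$. Since $\delta(C)+\delta(C^{-1})=1$, we get $U^\pm=-1+\delta(C^{\mp1})<0$. This contradicts $t(u_i)\neq0$.
\end{proof}

\begin{lemma}\label{value}
We have $\vol(M,\rho)=4\pi^2\sum_iq_iy_i^2$.
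\end{lemma}

\begin{proof}
Write $\xi=\xi'+\xi''$, where $\xi'$ and $\xi''$ are supported on the primary and the secondary vertices. Then
$$(\xi,\eu\xi)=2(\xi',t)-(\xi',\eu\xi')+(\xi'',\eu\xi'').$$
By \eqref{twins}, $t(s_L')=-t(s_L)$. Using \eqref{switch} and $L(y)=0$, we find
\begin{align*}
(\xi',t)&=\sum_{w\in W}y(w)t(w)+\sum_Ld_L\,t(s_L)=0,\\
(\xi',\eu\xi')&=-2\sum_L\big(\xi(s_L)+\xi(s_L')\big)L(y)=0.
\end{align*}
No two secondary vertices are adjacent, so $(\xi'',\eu\xi'')$ is the sum of $k_v\xi(v)^2$ over the bivalent vertices $v$. If $v$ is attached to $W_i$, then $0=t(v)=4n_i\xi(v)-2y_i$ by Remark \ref{low_valence}(1). So $v$ contributes $y_i^2/n_i$. There are $p_i$ such vertices, and \eqref{volume_formula} finishes the proof.
\end{proof}

\subsection{Realizing the volumes}

Let $y\in\{0,\pm1\}^r$ satisfy $By=0$. Put $\xi=y_i$ on $W_i$, and $\xi=y_i/(2n_i)$ on the bivalent vertices attached to $W_i$. Put $\xi=0$ at all other vertices except the leaves. Choose the value at the leaf of each $w\in W$ so that $t(w)=0$. Then $t$ vanishes at all primary and all bivalent vertices, and takes values in $\{0,\pm1\}$ elsewhere.

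Fix a hyperbolic class $H$. Assign $H$ to every primary vertex, and the trivial class to every secondary vertex. Then $\theta=0$, and (R1) and (R2) hold. The bivalent vertices satisfy (iii). At the other secondary vertices we have $U^\pm=1$, so they satisfy (a), (b), or (iv). This verifies (R4).

For (R3), put $x_{v,e}=0$ on all edges from a primary vertex to a secondary one. On an edge $e$ between primary vertices we use a common exponent $x_e=\pm1$ at both ends, which is allowed because $H=H^{-1}$. There is an even number of edges from $s_L$ to $W$, so we can choose their exponents with $\sum b_ex_e=0$. Give the corresponding edges from $s_L'$ to $W$ the opposite exponents. The balance equation then holds at $s_L$ and $s_L'$. It holds at each $w\in W$ because the terms cancel in pairs.

Theorem \ref{main} provides a representation with these data, and Lemma \ref{value} gives its volume. This proves Theorem \ref{universal}.
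\qed

\subsection{Volume sets and complexity}

\begin{proof}[Proof of Theorem \ref{volume_sets}]
Necessity is known \cite{BG,DLW}, and also follows from Corollary \ref{finite_list}. Conversely, write the given set as $\{0,4\pi^2q_1,\dots,4\pi^2q_r\}$ with $r\geq1$ and $q_i\in\Q$. Take variables $y_i$ of weight $q_i$. For each $i<j$, add two variables $y_{ij}^\pm$ of weight zero and the equations
$$y_i\pm y_j=y_{ij}^\pm.$$
A vector in $\{0,\pm1\}^r$ extends to a solution with entries in $\{0,\pm1\}$ if and only if it has at most one nonzero entry. Now apply Theorem \ref{universal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardness}]
We reduce from the exact cover problem, which is NP-complete \cite{Karp}. Given subsets $F_1,\dots,F_m$ of a finite set $F$, it asks whether some subfamily partitions $F$. Take a variable $y_0$ of weight $1$, and variables $y_j,y_j'$ of weight zero for $1\leq j\leq m$. Impose the equations
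$$y_0-2y_j=y_j'\quad(1\leq j\leq m),\qquad\sum_{j\colon x\in F_j}y_j=y_0\quad(x\in F).$$
Consider solutions with entries in $\{0,\pm1\}$ and $y_0=1$. The first equations say exactly that $y_j\in\{0,1\}$, so these solutions correspond to exact covers. Those with $y_0=-1$ are their negatives.

The manifold of Theorem \ref{universal} therefore has Seifert volume $4\pi^2$ if an exact cover exists, and $0$ otherwise. Every $W_i$ has at most four elements, so the plumbing graph is constructed in polynomial time. Taking all $n_i=1$, its genera lie in $\{0,1\}$ and its charges in $\{0,4\}$.
\end{proof}

\begin{thebibliography}{DerLSW19}

\bibitem[BroG84]{BG}
R.~Brooks and W.~Goldman, \textit{Volumes in Seifert space}, Duke Math.~J.~\textbf{51} (1984), 529--545.

\bibitem[BurIW10]{BIW}
M.~Burger, A.~Iozzi, and A.~Wienhard, \textit{Surface group representations with maximal Toledo invariant}, Ann.~of Math.~\textbf{172} (2010), 517--566.

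\bibitem[BuyS04]{BS}
S.~V.~Buyalo and P.~V.~Svetlov, \textit{Topological and geometric properties of graph manifolds}, Algebra i Analiz \textbf{16} (2004), 3--68.

\bibitem[CosMV24]{CMV}
C.~Costoya, V.~Mu\~noz, and A.~Viruel, \textit{Finite sets containing zero are mapping degree sets}, Adv.~Math.~\textbf{457} (2024).

\bibitem[DerLSW19]{DLSW}
P.~Derbez, Y.~Liu, H.~Sun, and S.~Wang, \textit{Volume of representations and mapping degree}, Adv.~Math.~\textbf{351} (2019), 570--613.

\bibitem[DerLW15]{DLW15}
P.~Derbez, Y.~Liu, and S.~Wang, \textit{Chern--Simons theory, surface separability, and volumes of 3-manifolds}, J.~Topol.~\textbf{8} (2015), 933--974.

\bibitem[DerLW20]{DLW}
P.~Derbez, Y.~Liu, and S.~Wang, \textit{Volume of Seifert representations for graph manifolds and their finite covers}, arXiv:2006.14770.

\bibitem[DerW12]{DW}
P.~Derbez and S.~Wang, \textit{Graph manifolds have virtually positive Seifert volume}, J.~London Math.~Soc.~\textbf{86} (2012), 17--35.

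\bibitem[DeroT19]{DT}
B.~Deroin and N.~Tholozan, \textit{Supra-maximal representations from fundamental groups of punctured spheres to $\mathrm{PSL}(2,\mathbb R)$}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er.~\textbf{52} (2019), 1305--1329.

\bibitem[EisHN81]{EHN}
D.~Eisenbud, U.~Hirsch, and W.~Neumann, \textit{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment.~Math.~Helv.~\textbf{56} (1981), 638--660.

\bibitem[Fan23]{Fan}
Y.~Fan, \textit{Virtual representations for closed graph manifolds and Seifert geometry}, arXiv:2301.02045.

\bibitem[Gol88]{Gol}
W.~Goldman, \textit{Topological components of spaces of representations}, Invent.~Math.~\textbf{93} (1988), 557--607.

\bibitem[JanN85]{JN}
M.~Jankins and W.~Neumann, \textit{Homomorphisms of Fuchsian groups to $\mathrm{PSL}(2,\mathbb R)$}, Comment.~Math.~Helv.~\textbf{60} (1985), 480--495.

\bibitem[Kar72]{Karp}
R.~M.~Karp, \textit{Reducibility among combinatorial problems}, Complexity of Computer Computations, Plenum, New York, 1972, 85--103.

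\bibitem[Kho03]{Kh}
V.~T.~Khoi, \textit{A cut-and-paste method for computing the Seifert volumes}, Math.~Ann.~\textbf{326} (2003), 759--801.

\bibitem[Mon16]{Mon}
G.~Mondello, \textit{Topology of representation spaces of surface groups in $\mathrm{PSL}_2(\mathbb R)$ with assigned boundary monodromy and nonzero Euler number}, arXiv:1607.04634.

\bibitem[Neu81]{Neu81}
W.~D.~Neumann, \textit{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans.~Amer.~Math.~Soc.~\textbf{268} (1981), 299--344.

\bibitem[Neu01]{Neu01}
W.~D.~Neumann, \textit{Immersed and virtually embedded $\pi_1$-injective surfaces in graph-manifolds}, Algebr.~Geom.~Topol.~\textbf{1} (2001), 411--426.

\bibitem[Ore19]{Ore}
S.~Yu.~Orevkov, \textit{Products of conjugacy classes in $\mathrm{SL}_2(\mathbb R)$}, Trans.~Moscow Math.~Soc.~\textbf{80} (2019).

\end{thebibliography}

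\end{document}
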